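\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tdtt}{\textup{\textsc{tdtt}}}
\newcommand{\dtdtt}{\textup{\textsc{dtdtt}}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\nodes}[1]{\mathit{dom}_{#1}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\Sub}{\mathit{Sub}}
\newcommand{\Good}{\mathit{Good}}
\newcommand{\Match}{\mathit{Match}}
\newcommand{\pre}{\mathit{pre}}

\title{Origin-close top-down tree transducers:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

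\begin{document}
\maketitle

\begin{abstract}
Two runs of tree transducers with the same input and output are $k$-close if
they produce each output node from input nodes at distance at most $k$.
The main theorem of Winter (MFCS 2021) states that inclusion, equivalence and
deterministic uniformization up to $k$-closeness are decidable for
non-deterministic top-down tree transducers.
We prove the first two assertions in full generality by one subset
construction on finite trees.
The third assertion is false as stated: we show that, for transducers that
copy, the problem is undecidable for every fixed $k$, including $k=0$.
The same subset construction yields a corrected version, which covers linear
transducers and transducers with bounded copying.
\end{abstract}

\section{Introduction}

Top-down tree transducers go back to Rounds~\cite{Rounds} and
Thatcher~\cite{Thatcher}. They extend finite word transducers to trees, and
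they may process a subtree of the input several times or not at all.
Inclusion and equivalence of non-deterministic transducers are undecidable
even on words~\cite{Griffiths}. So is the uniformization problem, which asks
for a deterministic transducer that chooses one permitted output for every
input in the domain~\cite{CL}.

In the origin semantics of Boja\'nczyk~\cite{Bojanczyk}, every output
position carries the input position at which it was produced. Filiot, Maneth,
Reynier and Talbot~\cite{FMRT} proved that inclusion and equivalence of
top-down tree transducers are decidable when origins have to agree exactly.
For words, several ways of letting origins differ without losing decidability
are known~\cite{FJLW,BMPP}.

For trees, Winter~\cite{Winter} allows the two origins of an output node to
lie at distance at most $k$ in the input. The main theorem of that paper
states that the resulting $k$-origin inclusion, equivalence and
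uniformization problems are decidable. Its proof, the only one we know of,
runs a parity automaton on an infinite tree annotated with strategies. The
automaton buffers the output by which one transducer leads, attaches a
deadline to each buffered symbol, and guesses pieces of input and output when
the transducers take different paths. Correctness rests on a six-part
invariant for linear transducers, and an extension to copying is sketched.

Our contribution has three parts.
First, we give a short proof for $k$-origin inclusion and equivalence, with
no restriction on the transducers. We compare runs one \emph{output} node at
a time. Then neither transducer is ever ahead, and copying and diverging paths
need no treatment of their own. The only tools are the classical facts on
automata and logic over finite trees.
Second, we show that the uniformization part of the theorem cannot be proved
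at its stated strength, because that problem is undecidable.
Third, we prove that uniformization is decidable if copying is bounded,
either in the specification or in the transducer sought. This includes the
linear case, which is the case worked out in detail in~\cite{Winter}.

Several ingredients have precedents. Bose, Muscholl, Penelle and
Puppis~\cite{BMPP} decide origin inclusion of two-way word transducers by
skipping steps without output and tracking all runs of one transducer that fit
a run of the other; our subset construction follows the same plan. Viewing a
transducer on a fixed input as a tree grammar for its outputs is standard, see
e.g.~\cite{EIM}. Treating a uniformizer as an annotation checked by an
automaton comes from~\cite{Winter}. Lemma~\ref{lem:labeler} is a safety game
in the style of L\"oding and Winter~\cite{LW17}, close to their result on
path-preserving transducers~\cite{LW16}, and we claim no novelty for it. Our
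reduction places the diagonals of a grid on the levels of a tree, a device
familiar from the undecidability of monadic second-order logic with an
equal-level predicate, cf.~\cite{LS}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:distance} defines
the problems and proves the undecidability result. Section~\ref{sec:decide}
contains the decision procedures, which do not depend on that result.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Trees.}
For a finite ranked alphabet $\Sigma$, we write $\Sigma_n$ for its letters of
rank $n$ and $T_\Sigma$ for the set of finite trees over $\Sigma$. The nodes
of a tree $t$ form a set $\nodes t$ of words: the root is $\varepsilon$, and
the $i$th child of $u$ is $ui$. The node $u$ has label $t(u)$ and depth $|u|$.
The height of $t$ is the largest depth of a node, and $\dist(u,u')$ is the
number of edges on the path between $u$ and $u'$. Trees without branching are
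written as words.

\paragraph{Top-down tree transducers.}
We use the model of~\cite{Winter}. A \emph{top-down tree transducer} (\tdtt)
$\cT=(Q,\Sigma,\Gamma,q_0,\Delta)$ has a finite state set $Q$, ranked input
and output alphabets $\Sigma$ and $\Gamma$, an initial state $q_0$, and a
finite set $\Delta$ of rules
\[
  q(f(x_1,\dots,x_n))\to r \qquad (q\in Q,\ f\in\Sigma_n).
\]
Here $r$ is a tree over $\Gamma$ whose leaves may also be \emph{calls}
$p(x_j)$ with $p\in Q$ and $1\le j\le n$. It may consist of a single call. The
transducer is \emph{deterministic} (a \dtdtt) if it has at most one rule for
each $q$ and $f$. It is \emph{linear} if no variable occurs twice in a
right-hand side.

A \emph{run} on $t\in T_\Sigma$ starts from a single node labeled
$(q_0,\varepsilon)$. A \emph{step} picks a leaf $v$ labeled $(q,u)$ and a rule
for $q$ and $t(u)$. It replaces the leaf by the right-hand side, in which each
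call $p(x_j)$ becomes $(p,uj)$. We say that the step is \emph{applied at} $v$,
that it \emph{reads} $u$ in state $q$, that it \emph{covers} all nodes of the
inserted tree, and that it \emph{creates} those with a label in $\Gamma$. The
nodes it creates have \emph{origin} $u$.

A run is \emph{successful} if it ends in a tree $s\in T_\Gamma$. It then
defines an origin mapping $o\colon\nodes s\to\nodes t$. Let $R_o(\cT)$ be the
set of all triples $(t,s,o)$ obtained in this way, and $\dom(\cT)$ the set of
their first components.

\paragraph{Regular tree languages.}
We use the following textbook facts~\cite{TATA}. A regular tree language can
be given by a non-deterministic top-down automaton with one initial state, or
by a complete deterministic bottom-up automaton, and the translations are
effective. Boolean operations are effective, and emptiness is decidable.
Monadic second-order logic (MSO) over $T_\Sigma$ quantifies over nodes and sets
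of nodes, and has predicates for the labels and the $i$th-child relations.

\begin{theorem}[\cite{TW,Doner}]\label{thm:mso}
From an MSO sentence one can compute a tree automaton that accepts exactly the
trees in $T_\Sigma$ satisfying it.
\end{theorem}

\section{Origin distance and copying}\label{sec:distance}

\paragraph{Origin distance.}
The following problems are those of~\cite{Winter}. Call two mappings
$o,o'\colon\nodes s\to\nodes t$ \emph{$k$-close} if $\dist(o(v),o'(v))\le k$
for all $v\in\nodes s$. For \tdtt{}s $\cT_1,\cT_2$ over the same alphabets,
let $\Good_k(\cT_1,\cT_2)$ be the set of all $t\in T_\Sigma$ such that
\[
  \text{for every }(t,s,o)\in R_o(\cT_1)\text{ there is }
  (t,s,o')\in R_o(\cT_2)\text{ with $o$ and $o'$ $k$-close.}
\]
We write $\cT_1\subseteq_k\cT_2$ if $\Good_k(\cT_1,\cT_2)=T_\Sigma$. The
\emph{$k$-origin inclusion} problem asks whether this holds, and
\emph{$k$-origin equivalence} asks whether it holds in both directions.
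A \emph{$k$-origin uniformizer} of $\cT$ is a \dtdtt{} $\cD$ with
$\cD\subseteq_k\cT$ and $\dom(\cD)=\dom(\cT)$. The \emph{$k$-origin
\dtdtt-uniformization} problem asks whether a given \tdtt{} has one.

\paragraph{Copying and width.}
Let $c\ge1$. A \tdtt{} is \emph{$c$-copying} if in every successful run each
input node is read by at most $c$ steps, cf.~\cite{ERS}. It has \emph{width at
most $c$} if in every successful run each input node is read in at most $c$
different states. Linear transducers are $1$-copying, and $c$-copying
transducers have width at most $c$.

\begin{example}\label{ex:comb}
Let $h$ be binary, $g$ and $a$ unary, and $e$ nullary. The rules
\[
  q(g(x_1))\to h(p(x_1),q(x_1)),\quad p(g(x_1))\to a(p(x_1)),\quad
  q(e)\to e,\quad p(e)\to e,
\]
with initial state $q$, map $g^ne$ to
$h(a^{n-1}e,h(a^{n-2}e,\dots h(e,e)\dots))$. This transducer has width at
most $2$. It is not $c$-copying for any $c$, since $n+1$ steps read the input
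leaf.
\end{example}

\paragraph{Unbounded copying makes uniformization undecidable.}
We use outputs shaped as in Example~\ref{ex:comb} to hold the computation of a
Turing machine. The specification checks the computation only at a fixed
distance from the leaves. A deterministic transducer does not know where the
input will end, so it has to pass the check at every depth.

\begin{theorem}\label{thm:undec}
For every fixed $k\ge0$, $k$-origin \dtdtt-uniformization is undecidable. This
holds even for \tdtt{}s whose inputs are the words $g^ne$ and which are defined
on all of them.
\end{theorem}

\begin{proof}
Let $M$ be a deterministic Turing machine started on a blank tape with cells
$1,2,\dots$, where a halting configuration is its own successor. Write the
configuration at time $i\ge0$ as an infinite word $z_i=z_i(1)z_i(2)\cdots$ over
a finite alphabet $C$, the letter of the scanned cell also recording the state.
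All but finitely many letters of $z_i$ are blank. By convention, position $0$
of any word holds a marker $\#$. From $M$ one computes a function $\mu$ with
\begin{equation}\label{eq:local}
  z_{i+1}(j)=\mu\bigl(z_i(j-1),z_i(j),z_i(j+1)\bigr)
  \qquad(i\ge0,\ j\ge1).
\end{equation}
It is undecidable whether the set $\{z_i\mid i\ge0\}$ is finite. Indeed, if $M$
simulates a given machine while counting its steps on the tape, then this set
is finite exactly if the given machine halts. We construct a \tdtt{} $\cT$ that
has a $k$-origin uniformizer if and only if the set is finite.

\emph{The specification.}
Let $\Gamma$ consist of a binary letter $h$, a nullary letter $e$, and the
elements of $C$ as unary letters. The \emph{comb} with \emph{teeth}
$w_0,\dots,w_{n-1}\in C^*$, where $n\ge0$, is the tree
\[
  h(w_0e,h(w_1e,\dots h(w_{n-1}e,e)\dots)).
\]
The letter $w_i(j)$ sits at the node $2^i1^j$, of depth $i+j$. Let $L$ be the
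set of combs such that
\begin{itemize}
\item[(a)] $w_0$, if present, is a prefix of $z_0$, and
\item[(b)] whenever $\#w_i$ ends in $a_1a_2a_3y$ and $w_{i+1}$ ends in $by'$,
  for letters $a_1,a_2,a_3,b$ and words $y,y'$ of length $k$, we have
  $b=\mu(a_1,a_2,a_3)$.
\end{itemize}
The language $L$ is effectively regular: (a) is a regular condition on one
tooth, and for (b) a bottom-up automaton remembers the last $k+3$ letters of a
tooth until it has compared them with those of the tooth above.

All leaves of a comb have depth $n$ exactly if it has $n$ teeth and
$|w_i|=n-1-i$ for all $i$. For such a comb, (b) says
\begin{equation}\label{eq:diag}
  w_{i+1}(j)=\mu\bigl(w_i(j-1),w_i(j),w_i(j+1)\bigr)
  \qquad(i\ge0,\ j\ge1,\ i+j=n-k-2).
\end{equation}
These equations involve only nodes of depth less than $n-k$.

Take a top-down automaton for $L$, and let $\cT$ have the same states and the
same initial state. Each transition $(q,\gamma,q_1,\dots,q_\ell)$ with
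$\ell\ge1$ gives the rule
$q(g(x_1))\to\gamma(q_1(x_1),\dots,q_\ell(x_1))$, and each leaf transition
$(q,e)$ gives the rule $q(e)\to e$. The outputs of $\cT$ on $g^ne$ are exactly
the trees in $L$ whose leaves all have depth $n$. In every run, an output node
and its origin have the same depth.

Let $s_\infty$ be the infinite comb with teeth $z_0,z_1,\dots$. Replacing all
its subtrees at depth $n$ by $e$ gives a comb $s_n$, which lies in $L$
by~\eqref{eq:local}. Hence $s_n$ is an output on $g^ne$, and $\cT$ is defined
on all inputs.

\emph{Finitely many configurations give a uniformizer.}
The subtree of $s_\infty$ at $2^i$ is determined by $z_i$, and each $z_i$ has
finitely many distinct suffixes. So $s_\infty$ has finitely many distinct
subtrees. Take them as states, with $s_\infty$ initial. Give the state
$p=\gamma(p_1,\dots,p_\ell)$ the rules
$p(g(x_1))\to\gamma(p_1(x_1),\dots,p_\ell(x_1))$ and $p(e)\to e$. This \dtdtt{}
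maps $g^ne$ to $s_n$, with the same origins as $\cT$.

\emph{A uniformizer gives finitely many configurations.}
Let $\cD$ be a $k$-origin uniformizer and $s'_n$ its output on $g^ne$. Then
$s'_n$ lies in $L$ and its leaves have depth $n$. By $k$-closeness, $\cD$
creates every node of depth less than $n-k$ while reading an input node of
depth less than $n$, that is, before it sees $e$. Since $\cD$ is
deterministic, running it on the infinite word $ggg\cdots$ therefore generates
a tree $s'_\infty$ that agrees with $s'_n$ at all depths less than $n-k$, for
every $n$.

Thus $s'_\infty$ is an infinite comb with infinite teeth. Its first tooth is
$z_0$ by (a). For any $i\ge0$ and $j\ge1$, choosing $n=i+j+k+2$
in~\eqref{eq:diag} shows that its teeth satisfy the
recurrence~\eqref{eq:local} at $(i,j)$. Hence $s'_\infty=s_\infty$.
Finally, every node $v$ of $s'_\infty$ is created from some node of a
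right-hand side of $\cD$. That node determines the whole subtree at $v$,
because $\cD$ is deterministic and reads only the letter $g$. So $s_\infty$ has
finitely many distinct subtrees, and hence finitely many distinct teeth.
\end{proof}

\begin{remark}
Theorem~\ref{thm:undec} contradicts the uniformization part of the main theorem
of~\cite{Winter}. The gap lies in the passage from linear to copying
transducers, in the last appendix of the full version. There the output player
gets a bounded number of simultaneous choices per input node, on the grounds
that copies to which the automaton assigns the same state can be continued in
the same way. However, these states are guessed and may depend on input that is
still unread, so a deterministic transducer cannot use them to merge its
copies. In fact, by Theorem~\ref{thm:undec} and
Proposition~\ref{prop:width} below, no computable function of $\cT$ and $k$
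bounds the width that a uniformizer needs.
\end{remark}

\section{Decision procedures for origin-close transducers}\label{sec:decide}

\paragraph{The good inputs form a regular language.}
All our decidability results come from the next lemma.

\begin{lemma}\label{lem:regular}
Given $k\ge0$ and \tdtt{}s $\cT_1,\cT_2$, one can compute a tree automaton for
$\Good_k(\cT_1,\cT_2)$.
\end{lemma}

\begin{proof}
We describe runs by their output nodes, apply a subset construction to
$\cT_2$, and express the result in MSO.

\emph{Runs as derivations.}
Fix an input $t$. For a \tdtt{} $\cT$, let $\Sub(\cT)$ be the finite set of
subtrees of its right-hand sides. Consider the graph on
$(Q\cup\Sub(\cT))\times\nodes t$ with the edges
\begin{align*}
  (q,u)&\to(r,u) &&\text{if $r$ is the right-hand side of a rule for $q$
                            and $t(u)$,}\\
  (p(x_j),u)&\to(p,uj) &&\text{if $uj\in\nodes t$.}
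\end{align*}
An \emph{item} is a vertex $\alpha=(\gamma(r_1,\dots,r_n),u)$ with
$\gamma\in\Gamma_n$. It has \emph{letter} $\gamma$, \emph{rank} $n$ and
\emph{position} $u$. Its \emph{$i$-successors} are the items reachable from
$(r_i,u)$ by a possibly empty path. The \emph{initial} items are those
reachable from $(q_0,\varepsilon)$. A \emph{derivation} is a finite tree
$\rho$ over the ranked set of items in which $\rho(vi)$ is always an
$i$-successor of $\rho(v)$. Its letters form a tree $s\in T_\Gamma$, and its
positions form a mapping $o\colon\nodes s\to\nodes t$.

We have $(t,s,o)\in R_o(\cT)$ if and only if $s$ and $o$ come from a derivation
whose root is initial. Indeed, given a run, label each output node $v$ by the
subtree of the right-hand side from which it is created, together with its
origin. The steps applied at $v$, if any, supply the required path to this
item. Conversely, given a derivation, performing the steps on these paths from
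the root downwards gives a run.

\emph{The subset construction.}
For a derivation $\rho$ of $\cT_1$, let $\Match(\rho)$ be the set of root items
of those derivations of $\cT_2$ that have the same tree of letters as $\rho$ and
$k$-close positions. For an item $\alpha$ of $\cT_1$ of rank $n$ and sets
$S_1,\dots,S_n$ of items of $\cT_2$, let $\pre(\alpha,S_1,\dots,S_n)$ be the
set of items of $\cT_2$ that have
\begin{itemize}
\item the same letter as $\alpha$,
\item a position within distance $k$ of the position of $\alpha$, and
\item an $i$-successor in $S_i$ for each $i=1,\dots,n$.
\end{itemize}
The subderivations below a root item can be chosen independently of each
other, so
\begin{equation}\label{eq:match}
  \Match\bigl(\alpha(\rho_1,\dots,\rho_n)\bigr)
  =\pre\bigl(\alpha,\Match(\rho_1),\dots,\Match(\rho_n)\bigr).
\end{equation}

A \emph{local pair} $(\alpha,S)$ consists of an item $\alpha$ of $\cT_1$ and a
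set $S$ of items of $\cT_2$ whose positions are within distance $k$ of that of
$\alpha$. Call a set $Z$ of local pairs \emph{closed} if the following holds
for every item $\alpha$ of $\cT_1$, of any rank $n\ge0$: whenever
$(\alpha_i,S_i)\in Z$ and $\alpha_i$ is an $i$-successor of $\alpha$ for
$i=1,\dots,n$, then $(\alpha,\pre(\alpha,S_1,\dots,S_n))\in Z$.
By~\eqref{eq:match}, the pairs $(\rho(\varepsilon),\Match(\rho))$ form a closed
set. By induction on $\rho$, they belong to every closed set. Therefore
$t\in\Good_k(\cT_1,\cT_2)$ if and only if
\begin{itemize}
\item[$(*)$] there is a closed set $Z$ such that, for all $(\alpha,S)\in Z$
  with $\alpha$ initial, $S$ contains an initial item.
\end{itemize}

\emph{Condition $(*)$ is expressible in MSO.}
Let $m$ be the maximal rank in $\Sigma$. A node within distance $k$ of $u$ is
identified by its \emph{address}, the word of length at most $k$ over
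$\{\uparrow,1,\dots,m\}$ that describes the path to it from $u$. A local pair
$(\alpha,S)$ is therefore given by the position of $\alpha$ and a code $\kappa$
from the set
\[
  K=\Sub(\cT_1)\times2^{\Sub(\cT_2)\times\{\uparrow,1,\dots,m\}^{\le k}},
\]
which is finite and independent of $t$. So a set of local pairs is a tuple
$(Z_\kappa)_{\kappa\in K}$ of sets of nodes of $t$, over which MSO can
quantify.

It is first-order expressible that $u'$ has a given address from $u$, and hence
that $u$ and a given $\kappa$ encode a local pair. The two graphs consist of a
fixed number of copies of $\nodes t$ and have first-order definable edges. Thus
reachability in them is MSO-definable, and so are the notions of $i$-successor
and initial item. For fixed codes $\kappa,\kappa_1,\dots,\kappa_n$, the
implication in the definition of closedness is a first-order statement about
these relations and the sets $Z_\kappa,Z_{\kappa_1},\dots,Z_{\kappa_n}$. The
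same holds for the last clause of $(*)$. Taking the conjunction over the
finitely many choices of codes expresses $(*)$ by an MSO sentence computable
from $k,\cT_1,\cT_2$, and Theorem~\ref{thm:mso} applies.
\end{proof}

\paragraph{Inclusion and equivalence.}
The first two assertions of Winter's theorem follow at once.

\begin{proposition}\label{prop:incl}
Given $k\ge0$ and \tdtt{}s $\cT_1,\cT_2$, one can decide whether
$\cT_1\subseteq_k\cT_2$, and whether they are $k$-origin equivalent.
\end{proposition}

\begin{proof}
Test the complement of $\Good_k(\cT_1,\cT_2)$ for emptiness. For equivalence,
do this in both directions.
\end{proof}

\paragraph{Uniformization with bounded copying.}
We write the rules of the unknown uniformizer on the input tree and check them
with Lemma~\ref{lem:regular}. The next lemma ensures that finitely many
annotations suffice.

\begin{lemma}\label{lem:bounds}
Let $\cD\subseteq_k\cT$. Let the right-hand sides of $\cT$ have at most $N$
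nodes, and let $m$ be the maximal rank in $\Sigma$.
\begin{enumerate}
\item Every right-hand side used in a successful run of $\cD$ has height at
  most $(2k+1)N$.
\item If $\cT$ is $c$-copying, then $\cD$ is $cN(m+2)^k$-copying.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a successful run of $\cD$, a run of $\cT$ with the same input and output
and $k$-close origins, and an input node $u$.

1. Consider the nodes on one output branch that $\cD$ creates while reading
$u$. The steps of $\cT$ applied along this branch read distinct nodes of one
input branch. At most $2k+1$ of those nodes are within distance $k$ of $u$, and
each step creates at most $N$ nodes. So at most $(2k+1)N$ nodes are under
consideration, which gives the bound.

2. For an output node $v$, let $\pi(v)$ be the set of input nodes read by the
steps of $\cD$ that cover $v$. These steps are the one creating the parent of
$v$ and those applied at $v$. So $\pi(v)$ is the path from the origin of the
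parent of $v$ (from $\varepsilon$, if $v$ is the root) to the origin of $v$.
Define $\pi'(v)$ in the same way for $\cT$. Corresponding ends of $\pi(v)$ and
$\pi'(v)$ are joined by paths of length at most $k$. As the input is a tree,
$\pi(v)$ lies in the union of these two paths and $\pi'(v)$. Hence every node
of $\pi(v)$ is within distance $k$ of a node of $\pi'(v)$.

The steps of $\cD$ that read $u$ are applied at pairwise distinct nodes $v$,
each with $u\in\pi(v)$. Every such $v$ is therefore covered by a step of $\cT$
that reads one of the at most $(m+2)^k$ nodes within distance $k$ of $u$. There
are at most $c(m+2)^k$ such steps, and each covers at most $N$ nodes.
\end{proof}

Let $\Sigma'$ be a finite alphabet of annotated letters $(f,\tau)$, where
$f\in\Sigma$ and $(f,\tau)$ has the rank of $f$. A \emph{labeler} $\cL$ is a
\dtdtt{} that has, for every state $d$ and every $f\in\Sigma$, a rule of the
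form
\begin{equation}\label{eq:labeler}
  d(f(x_1,\dots,x_n))\to(f,\tau)\bigl(d_1(x_1),\dots,d_n(x_n)\bigr).
\end{equation}
We write $\cL(t)$ for its output on $t$.

\begin{lemma}\label{lem:labeler}
Given a regular language $L\subseteq T_{\Sigma'}$, one can decide whether some
labeler $\cL$ satisfies $\cL(T_\Sigma)\subseteq L$, and if so compute one.
\end{lemma}

\begin{proof}
Take a complete deterministic bottom-up automaton for $L$ with state set $A$,
transition functions $\delta_{(f,\tau)}$ and final states $F$. Call a family
$\mathcal W\subseteq2^A$ \emph{safe} if some member is a subset of $F$ and, for
all $X\in\mathcal W$, $n\ge0$ and $f\in\Sigma_n$, there are a letter $(f,\tau)$
and $X_1,\dots,X_n\in\mathcal W$ with
\[
  \delta_{(f,\tau)}(X_1\times\dots\times X_n)\subseteq X.
\]
There are finitely many families, so it suffices to show that a suitable
labeler exists if and only if some family is safe.

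Given a suitable labeler, let $X_d$ be the set of states that the automaton
reaches on the outputs of the labeler started in $d$. The subtrees below a
letter $f$ can be chosen independently, so rule~\eqref{eq:labeler} gives
$\delta_{(f,\tau)}(X_{d_1}\times\dots\times X_{d_n})\subseteq X_d$. Also
$X_d\subseteq F$ for the initial state $d$. Thus the sets $X_d$ form a safe
family.

Conversely, use the members of a safe family as states, a member contained in
$F$ as initial state, and the witnesses $\tau,X_1,\dots,X_n$ as rules. By
induction on $t$, the output on $t$ from state $X$ takes the automaton to an
element of $X$.
\end{proof}

\begin{proposition}\label{prop:width}
Given $k\ge0$, $c\ge1$ and a \tdtt{} $\cT$, one can decide whether $\cT$ has a
$k$-origin uniformizer of width at most $c$, and if so compute one. The same
holds for linear $k$-origin uniformizers.
\end{proposition}

\begin{proof}
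Let $N$ be as in Lemma~\ref{lem:bounds}. A \emph{table} for $f\in\Sigma$ is a
set of rules for $f$ over the states $1,\dots,c$, with at most one rule per
state and with right-hand sides of height at most $(2k+1)N$. Let $\Sigma'$ be
the finite alphabet of pairs $(f,\tau)$ where $\tau$ is a table for $f$. We
define two transducers on $T_{\Sigma'}$. The \dtdtt{} $\cU$ has the states
$1,\dots,c$, starts in $1$, and at a node labeled $(f,\tau)$ uses the rules in
$\tau$. The \tdtt{} $\cT'$ behaves like $\cT$ and ignores the tables.

The domain of a transducer is the complement of its set of good inputs with
respect to a transducer without rules. So Lemma~\ref{lem:regular} provides an
automaton for
\[
  L=\Good_k(\cU,\cT')\cap
    \bigl(\dom(\cU)\cup(T_{\Sigma'}\setminus\dom(\cT'))\bigr).
\]

For a labeler $\cL$, let $\cD_\cL$ be its product with $\cU$. The states are
the pairs $(p,d)$, and the pair of initial states is initial. If $\cL$ has the
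rule~\eqref{eq:labeler} and $\tau$ has a rule for $p$, then $(p,d)$ uses that
rule on $f$, with every call $p'(x_j)$ replaced by $(p',d_j)(x_j)$. This is a
\dtdtt{} of width at most $c$, since in a run $d$ is determined by the input
node. On $t$ it behaves exactly as $\cU$ does on $\cL(t)$. Hence
\[
  \cD_\cL\text{ is a $k$-origin uniformizer of }\cT
  \iff \cL(T_\Sigma)\subseteq L.
\]
By Lemma~\ref{lem:labeler}, it remains to show that every $k$-origin
uniformizer $\cD$ of width at most $c$ satisfies $R_o(\cD)=R_o(\cD_\cL)$ for
some labeler $\cL$.

Delete the rules of $\cD$ that occur in no successful run. By
Lemma~\ref{lem:bounds}(1), the remaining ones meet the height bound. The states
of $\cL$ are the sets $P$ of at most $c$ states of $\cD$, each with a fixed
numbering of its elements by $1,\dots,|P|$. The initial set contains just the
initial state of $\cD$. Given $P$ and $f\in\Sigma_n$, take the rules of $\cD$
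for $f$ and the states in $P$, and let $P_j$ be the set of states they call on
$x_j$.
\begin{itemize}
\item If $|P_j|\le c$ for all $j$, then $\cL$ annotates $f$ with these rules
  and continues with $P_1,\dots,P_n$. In the table, the state on the left of a
  rule is replaced by its number in $P$, and a state called on $x_j$ by its
  number in $P_j$.
\item Otherwise $\cL$ annotates $f$ with the empty table and continues with
  empty sets.
\end{itemize}
As long as only the first case has occurred above a node of $t$, the state of
$\cL$ at that node is the set of states in which $\cD$ arrives there. If the
second case never occurs on $t$, then $\cU$ on $\cL(t)$ performs the run of
$\cD$ on $t$ with renamed states. If it occurs at some node, then
$P\ne\emptyset$ there, so $\cU$ reaches that node and gets stuck. In this case
$t\notin\dom(\cD)$ as well, because $\cD$ has width at most $c$. Thus
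$R_o(\cD)=R_o(\cD_\cL)$.

For linear uniformizers, take $c=1$ and admit only linear rules in the tables.
Both translations above preserve linearity.
\end{proof}

We can now state the corrected form of the main theorem of~\cite{Winter}.

\begin{theorem}\label{thm:main}
The following problems are decidable, with $k$ and $c$ part of the input:
\begin{enumerate}
\item $k$-origin inclusion and $k$-origin equivalence of arbitrary \tdtt{}s;
\item $k$-origin uniformization of an arbitrary \tdtt{} by a linear \dtdtt, or
  by a \dtdtt{} of width at most $c$;
\item $k$-origin uniformization of a $c$-copying \tdtt, in particular of a
  linear one, by an arbitrary \dtdtt.
\end{enumerate}
With no restriction on either transducer, $k$-origin \dtdtt-uniformization is
undecidable for every fixed $k\ge0$.
\end{theorem}

\begin{proof}
Items 1 and 2 are Propositions~\ref{prop:incl} and~\ref{prop:width}. In
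item~3, every $k$-origin uniformizer has width at most $cN(m+2)^k$ by
Lemma~\ref{lem:bounds}(2), so item~2 applies. The last statement is
Theorem~\ref{thm:undec}.
\end{proof}

\section{Conclusion}

Once two runs are aligned on their output, a bound on the origin distance
confines the subset construction to a bounded neighborhood of one input node.
This suffices to decide $k$-origin inclusion and equivalence. Uniformization is
decidable for each given width of the uniformizer and undecidable when the
width is left free. It would be interesting to find natural classes of
specifications with unbounded copying for which a sufficient width can still be
computed.

\end{document}
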